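\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ntn}{Notation}
\newcommand{\gap}{\vspace{1ex}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp Quantization of Equivariant Vector Bundles]{Sharp Quantization of Equivariant Vector Bundles over Classical and Quantum Flag Manifolds}
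\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_q$ be a compact semisimple group or its $q$-deformation. Every equivariant vector bundle over every flag manifold of $G_q$ is quantized by explicit modules of matrix algebras, along any path on which the highest weight leaves the relevant walls. The optimal rate of convergence is found. The error in the projection defining a bundle is determined for all $q$, all highest weights and all irreducible bundles, up to a factor depending only on $G$. The method also gives the asymptotics of Clebsch--Gordan coefficients conjectured by Bhattacharjee, Giselsson and Neshveyev.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compact space can sometimes be approximated by matrix algebras. For geometry and field theory, its vector bundles must then be approximated by modules of those algebras. The basic example is a coadjoint orbit of a compact semisimple group $G$. Write $(\nu)$ for the irreducible representation with highest weight $\nu$. The orbit through a dominant weight $\Lambda$ is approximated by $\End(N\Lambda)$. The main result of Hawkins \cite{haw1} is that the irreducible equivariant bundle labelled by a weight $\beta$ is quantized by the modules
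\[
\Hom\bigl((N\Lambda+\beta),(N\Lambda)\bigr).
\]

That result concerns a fixed bundle, a single ray of weights and an undeformed group. In this setting, error estimates are now available from Toeplitz quantization \cite{haw2,m-m}. Much less is known outside it. For the deformed group $G_q$, even the convergence of the algebras has been conditional in general. It is derived in \cite{bgn} from a conjecture on Clebsch--Gordan coefficients, verified there for $\mathrm{SU}(n)$ when $\Lambda$ is regular or a multiple of the first fundamental weight. For $q=1$, Rieffel \cite{rie2} gave the correspondence of bundles a metric meaning on the 2-sphere, and left the general orbit open.

This paper removes all three restrictions. For every $G$ and $q$, the algebras $\End(\nu)$ and the modules $\Hom((\nu+\beta),(\nu))$ extend continuously to a compactification of the set of \emph{all} dominant weights. Among the fibers at infinity are all flag manifolds of $G_q$ and their irreducible equivariant bundles. Along a ray the rate of convergence is $1/N$ for $q=1$ and exponential for $q>1$, and no equivariant quantization map improves on it.

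The bundle may also vary with $\nu$. The best possible error in its defining projection lies between $\frac12\hbar(\nu,\beta)$ and $C\hbar(\nu,\beta)$. Here $\hbar(\nu,\beta)$ is the elementary expression \eqref{hbar}, and $C$ depends only on $G$. For $q=1$ and $G$ simple, the error along a ray tends to zero exactly when $|\beta|=o(N)$. For $q>1$, it tends to zero whenever $\nu$ and $\nu+\beta$ both leave the relevant walls, however large $\beta$ is.
\gap

Section \ref{defs} gives the definition of quantization, and Section \ref{spaces} describes the spaces and bundles. Section \ref{tensor} proves the identity on which everything rests, and deduces the Clebsch--Gordan asymptotics. The algebras are treated in Section \ref{algebras}.

The main results are Theorems \ref{main1} and \ref{main2} in Section \ref{bundles}. Section \ref{further} proves that the rate is optimal and supplies the estimates for Rieffel's correspondence. Section \ref{sphere} computes the error exactly for the 2-sphere, and Section \ref{final} discusses earlier work.

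Standard facts are collected in the appendices, which are followed by a table of symbols. Each numbered statement comes at the end of the argument that proves it.

\section{Quantization}\label{defs}
Let $\I$ be a discrete, dense, open subset of a compact metrizable space $\hat\I$. A \emph{quantization} is a continuous field of unital C$^*$-algebras $\A_x$ over $\hat\I$ whose fibers over $\I$ are matrix algebras. Equivalently \cite{dix}, it is a C$^*$-algebra $\Alg\subset\prod_x\A_x$ which contains $C(\hat\I)$, maps onto every $\A_x$, and makes each function $x\mapsto\norm{a_x}$ continuous.

A quantization of a module of $\A_x$ is a finitely generated, projective $\Alg$-module whose push-forward to $\A_x$ is the given module. For $\hat\I=\mathbb N\cup\{\infty\}$ these are the definitions of \cite{haw1}.

Here $\I$ will be the set of dominant weights $\nu=\sum_{i=1}^\ell\nu_i\omega_i$, and
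\[
\hat\I=\{0,1,2,\dots,\infty\}^\ell .
\]
For $x\in\hat\I$, put $S(x)=\{i\mid x_i<\infty\}$ and $x^0=\sum_{i\in S(x)}x_i\omega_i$. A ray $N\Lambda$ converges to the point with $x_i=0$ where $\Lambda_i=0$, and $x_i=\infty$ elsewhere. Restricting to the closure of that ray recovers the setting of \cite{haw1}.

\section{Homogeneous Spaces}\label{spaces}
\begin{ntn}
The group $G$ is compact, semisimple and simply connected. We take $q\ge1$, with $G_1=G$. This covers all $q>0$, since $G_{1/q}\cong G_q$ by an isomorphism exchanging highest and lowest weights.

Representations are finite-dimensional and unitary, and $u^X\in\End X\otimes\co[G_q]$ is the matrix of $X$. The Haar state is $h$. A unit highest weight vector $\Psi^\nu\in(\nu)$ is fixed, and $(\nu)=0$ if $\nu$ is not dominant. Put
\[
c(\nu)=\tfrac12\ip{\nu}{\nu+2\rho},\qquad
\{s\}=\frac{q^{2s}-1}{q^2-1}.
\]
Quotients such as $\{s\}$ are read at $q=1$ as their limits, so that $\{s\}=s$ there.
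\end{ntn}

\subsection{Flag manifolds}
Fix a proper subset $S$ of the simple roots' index set. Let $H_q\subset G_q$ be the Levi subgroup generated by the maximal torus and the $E_i,F_i$ with $i\in S$. The flag manifold is $\M_q=H_q\backslash G_q$. For $q=1$ it is the coadjoint orbit of any dominant weight whose zero coordinates are those in $S$.

Let $L_S$ be the lattice spanned by the $\alpha_i$ with $i\in S$, and let $\Sigma$ be the set of positive roots outside $L_S$. The distance of $\nu$ from the relevant walls is measured by
\[
m(\nu)=\min_{j\notin S}\ip{\nu}{\alpha_j}.
\]

Write $[\zeta]$ for the irreducible $H_q$-representation with highest weight $\zeta$, or $0$ if there is none. Inside $(\nu)$, the vector $\Psi^\nu$ generates the only copy of $[\nu]$. This is the sum of the weight spaces with weights in $\nu+L_S$. Let $p_\nu$ be the projection onto it. If $\nu_i=0$ for all $i\in S$, then $[\nu]=\co\Psi^\nu$.

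\subsection{Equivariant bundles}
Let $Y,Y'$ be representations of $H_q$, and let $\pi:\co[G_q]\to\co[H_q]$ be restriction. A \emph{polynomial section} is an element $f\in\Hom(Y',Y)\otimes\co[G_q]$ such that
\[
(\id\otimes(\pi\otimes\id)\Delta)f=u^Y_{12}\,f_{13}\,u^{Y'*}_{12}.
\]
Let $\Gamma(Y',Y)$ be the norm closure of the space of these. Products and adjoints of sections are sections, and $G_q$ acts on them by $\id\otimes\Delta$.

We have $C(\M_q)=\Gamma(\co,\co)$. The equivariant bundles are its left modules $\Gamma(Y,\co)$, and these are direct sums of the irreducible bundles
\[
V^\beta=\Gamma([\beta],\co).
\]
For $q=1$ the fiber of $V^\beta$ is $[\beta]^*$. So this is the bundle labelled $\lambda=\beta^*$ in \cite{haw1}.

Let $W$ be a representation of $G_q$, let $\eta\in W$, and let $t:Y'\to W\otimes Y$ be linear. Write
\[
\eta^*t=(\eta^*\otimes1)t,\qquad
\eta\star t=(\eta^*\otimes1\otimes1)\,u^{W*}_{13}\,(t\otimes1).
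\]
Both have norm at most $\norm\eta\norm t$. By the Peter--Weyl theorem, the polynomial sections are spanned by the $\eta\star t$ in which $t$ is an $H_q$-intertwiner. The two kinds of element multiply by the same rule:
\begin{equation}\label{mult}
\begin{aligned}
(\eta_1^*t_1)(\eta_2^*t_2)&=(\eta_2\otimes\eta_1)^*\,(1\otimes t_1)t_2,\\
(\eta_1\star t_1)(\eta_2\star t_2)&=(\eta_2\otimes\eta_1)\star(1\otimes t_1)t_2.
\end{aligned}
\end{equation}

\section{Tensor Products}\label{tensor}
\begin{ntn}
On a tensor product $W\otimes(\nu)$, we abbreviate $1\otimes p_\nu$ to $p$. Spaces of $G_q$- and $H_q$-intertwiners are written $\Hom_G$ and $\Hom_H$.
\end{ntn}

\subsection{An identity}
Define an operator $D_X$ on each representation $X$ of $G_q$ as follows. Inside a copy of $(\gamma)$, it acts on the $H_q$-isotypic component of type $[\zeta]$ as the scalar $\{c(\gamma)-c(\zeta)\}$. If $\zeta\neq\gamma$ is a weight of $(\gamma)$, then
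\[
c(\gamma)-c(\zeta)=\tfrac12(|\gamma|^2-|\zeta|^2)+\ip{\rho}{\gamma-\zeta}>0.
\]
So $D_X\ge0$, and its kernel in $(\gamma)$ is $[\gamma]$. Let $\Pi_X$ be the projection onto $\ker D_X$.

We compute the compression of $D_X$ by $p$ when $X=W\otimes(\nu)$.

First let $q=1$. Subtracting the Casimir operator of $H$ from that of $G$ gives $D=\sum_{\alpha\in\Sigma}e_\alpha^*e_\alpha$, with suitably normalized root vectors $e_\alpha$. These root vectors annihilate $[\nu]$. Hence $e_\alpha p=e_\alpha\otimes p_\nu$ on $X$, and so $pD_Xp=D_W\otimes p_\nu$.

Now let $q>1$. Let $A$ act as $q^{2c(\gamma)}$ on $G_q$-type $(\gamma)$, and let $B$ act as $q^{2c(\zeta)}$ on $H_q$-type $[\zeta]$. Then $AB^{-1}=1+(q^2-1)D$. By Appendix \ref{Rmatrix}, the $R$-matrices of $G_q$ and $H_q$ agree on $W\otimes[\nu]$, and
\[
\Rm^*\Rm=A_X(A_W\otimes A_{(\nu)})^{-1},\qquad
\Rm_H^*\Rm_H=B_X(B_W\otimes B_{(\nu)})^{-1}.
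\]
The compressions of these two operators to $W\otimes[\nu]$ are therefore equal. Since $A=B=q^{2c(\nu)}$ on $[\nu]$, we obtain $pA_Xp=B_X(B_W^{-1}A_W\otimes p_\nu)$. The operator $B_X$ commutes with both $p$ and $A_X$, so
\[
pA_XB_X^{-1}p=A_WB_W^{-1}\otimes p_\nu .
\]
The conclusion is the same in both cases.

\begin{lem}\label{identity}
For every $q\ge1$, every representation $W$ and every dominant $\nu$,
\[
p\,D_{W\otimes(\nu)}\,p=D_W\otimes p_\nu .
\]
\end{lem}

\subsection{Comparing two projections}
We now compare $\Pi=\Pi_{W\otimes(\nu)}$ with $p$. Take $W=(\mu)$, and put $a=\frac12|\mu+\rho|^2$ and $m=m(\nu)$. Assume for now that $m>2a$. On the weights of $W$ the function $c$ lies between $-\frac12|\rho|^2$ and $c(\mu)$, so it varies by at most $a$. In particular $\norm{D_W}\le\{a\}$.

Let $y\in W\otimes[\nu]$ be isotypic of type $[\zeta]$. Suppose that $y$ has a nonzero component in a copy of $(\gamma)$ with $\gamma\ne\zeta$. Then $\gamma-\zeta$ is a sum of simple roots and does not lie in $L_S$. Both $\gamma-\nu$ and $\zeta-\nu$ are weights of $W$ (Appendix \ref{conv}), so
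\[
c(\gamma)-c(\zeta)=\ip{\nu}{\gamma-\zeta}+c(\gamma-\nu)-c(\zeta-\nu)\ge m-a.
\]
Lemma \ref{identity} now gives $\{m-a\}\norm{(1-\Pi)y}^2\le\{a\}\norm y^2$. Since $\Pi$ and $p$ commute with $H_q$, it follows that
\[
\norm{(1-\Pi)p}^2\le\frac{\{a\}}{\{m-a\}}\le\frac{\{2a\}}{\{m\}}<1.
\]
The middle step uses $\{m\}=\{a\}+q^{2a}\{m-a\}\le(1+q^{2a})\{m-a\}$. In particular the rank of $p$ is at most that of $\Pi$.

Conversely, $p$ is injective on the range of $\Pi$. Otherwise its kernel there would contain an $H_q$-highest weight vector. In $\ker D$ such a vector is a $G_q$-highest weight vector, so it has a nonzero component in $W\otimes\Psi^\nu$ (Appendix \ref{conv}). This is a contradiction.

The two ranks are thus equal, and for projections of equal rank $\norm{\Pi-p}=\norm{(1-\Pi)p}$. If $m\le2a$, the resulting bound is trivial. This proves the following.

\begin{thm}\label{key}
Let $m(\nu)>0$, and let $M$ be the largest value of $|\mu+\rho|^2$ over the constituents $(\mu)$ of $W$. Then
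\[
\norm{\Pi_{W\otimes(\nu)}-1\otimes p_\nu}\le\varepsilon,
\qquad\text{where}\quad\varepsilon^2=\frac{\{M\}}{\{m(\nu)\}}.
\]
\end{thm}

\subsection{Intertwiners}
For $T\in\Hom_G((\nu'),W\otimes(\nu))$, define
\begin{gather*}
T^\flat=pTp_{\nu'}\in\Hom_H([\nu'],W\otimes[\nu]),\\
\epsilon_1(T)=\norm{(1-p)Tp_{\nu'}},\qquad
\epsilon_2(T)=\norm{pT(1-p_{\nu'})}.
\end{gather*}
Since $Tp_{\nu'}=\Pi T$, Theorem \ref{key} gives
\begin{equation}\label{eps}
\epsilon_1(T),\ \epsilon_2(T)\le\varepsilon\norm T .
\end{equation}

By Schur's lemma, both spaces of intertwiners are Hilbert spaces under the operator norm, and $\norm{T^\flat}^2=\norm T^2-\epsilon_1(T)^2$. Let $t\mapsto t^\sharp$ be the adjoint of $T\mapsto T^\flat$. If $\varepsilon<1$, then $p$ maps the range of $\Pi$ bijectively onto $W\otimes[\nu]$. Hence $\flat$ is a bijection, and
\begin{equation}\label{inverse}
\norm{T^{\flat\sharp}-T}\le\varepsilon^2\norm T,\qquad
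\norm{t^{\sharp\flat}-t}\le\varepsilon^2\norm t .
\end{equation}
For composable $T_1$ and $T_2$, inserting $p_{\nu'}+(1-p_{\nu'})$ between them shows that
\begin{equation}\label{compose}
\norm{((1\otimes T_1)T_2)^\flat-(1\otimes T_1^\flat)T_2^\flat}
\le\epsilon_2(T_1)\,\epsilon_1(T_2).
\end{equation}

Let $J_{\mu,\nu}:(\mu+\nu)\to(\mu)\otimes(\nu)$ be the isometric intertwiner taking $\Psi^{\mu+\nu}$ to $\Psi^\mu\otimes\Psi^\nu$. Take $S$ to be the set of zero coordinates of a dominant weight $\Lambda\neq0$. Applying Theorem \ref{key} to a highest weight vector, and \eqref{eps} to $J_{\Lambda,N\Lambda}$, gives the two properties conjectured in \cite{bgn}.

\begin{cor}\label{cg}
Put $\varepsilon_N^2=\{|\Lambda+\rho|^2\}/\{Nm(\Lambda)\}$. Every unit highest weight vector in $(\Lambda)\otimes(N\Lambda)$ is within $\varepsilon_N$ of $(\Lambda)\otimes\Psi^{N\Lambda}$. If $\xi\in(\Lambda)$ is a unit vector orthogonal to $\Psi^\Lambda$, then the component of $\xi\otimes\Psi^{N\Lambda}$ in $((N+1)\Lambda)$ has norm at most $\varepsilon_N$.
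\end{cor}

Here $\varepsilon_N=O(N^{-1/2})$ for $q=1$, and $\varepsilon_N=O(q^{-N})$ for $q>1$.

\section{Quantized Flag Manifolds}\label{algebras}
\subsection{Symbols}
For a linear map $b:X'\to X$ between representations, put
\[
\Av(b)=(\id\otimes h)\bigl(u^{X*}(b\otimes1)u^{X'}\bigr).
\]
This is an intertwiner. The map $\Av$ commutes with composition by intertwiners on either side, and $\Av(1\otimes b)=1\otimes\Av(b)$. By Appendix \ref{haar}, $\Av(p_\nu)=1/Z_\nu$, where
\begin{equation}\label{Z}
Z_\nu=\prod_{\alpha\in\Sigma}
\frac{1-q^{-2\ip{\nu+\rho}{\alpha}}}{1-q^{-2\ip{\rho}{\alpha}}}.
\end{equation}

Define maps between $\Hom((\nu'),(\nu))$ and $\Gamma([\nu'],[\nu])$ by
\begin{align*}
I(a)&=p_\nu\,u^{(\nu)}(a\otimes1)u^{(\nu')*}\,p_{\nu'},\\
P(f)&=\sqrt{Z_\nu Z_{\nu'}}\;(\id\otimes h)\bigl(u^{(\nu)*}f\,u^{(\nu')}\bigr).
\end{align*}
For intertwiners $T$ and $t$, they satisfy
\begin{equation}\label{IP}
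I(\eta^*T)=\eta\star T^\flat,\qquad
P(\eta\star t)=\sqrt{Z_\nu/Z_{\nu'}}\;\eta^*t^\sharp .
\end{equation}
The first formula follows from $u^{(\nu)}_{23}\,T\,u^{(\nu')*}=u^{W*}_{13}T$. For the second, the definition gives $P(\eta\star t)=\sqrt{Z_\nu Z_{\nu'}}\,\eta^*\Av(t)$. For every intertwiner $T$ we have $T^*t=\langle T^\flat|t\rangle\,p_{\nu'}$, because $[\nu']$ occurs only once in $(\nu')$. Hence $T^*\Av(t)=\langle T^\flat|t\rangle/Z_{\nu'}$, which says that $\Av(t)=t^\sharp/Z_{\nu'}$.

Formula \eqref{IP} also shows that $I$ and $P$ are equivariant.

\subsection{Convergence}
Algebras and modules can be handled together as blocks of one algebra. Fix a finite list of weights $\beta$, beginning with $0$, and put
\[
\B_\nu=\End\Bigl(\bigoplus_\beta(\nu+\beta)\Bigr).
\]
For a point $x$ at infinity, take $S=S(x)$ and put
\[
\B_x=\Gamma(Y_x,Y_x),\qquad Y_x=\bigoplus_\beta[x^0+\beta].
\]

When $\nu$ is near $x$, the representation $[\nu-x^0]$ is one-dimensional. Matching highest weight vectors identifies $[\nu+\beta]$ with $[x^0+\beta]\otimes[\nu-x^0]$. Tensoring on the right with this character changes neither the sections nor the spaces $\Hom_H(Y',W\otimes Y)$. Applied block by block, $I$ and $P$ therefore give maps
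\[
I_\nu:\B_\nu\to\B_x,\qquad P_\nu:\B_x\to\B_\nu .
\]
They are unital and completely positive by their defining formulas, so they are contractions.

Put $\hbar_\nu=1/\{m(\nu)\}$. For fixed $W$ and $\beta$, we have $\varepsilon^2=O(\hbar_\nu)$ at the weight $\nu+\beta$. By \eqref{Z}, also $Z_{\nu+\beta}/Z_\nu=1+O(\hbar_\nu)$. Then \eqref{inverse} and \eqref{IP} give
\begin{equation}\label{both}
\begin{aligned}
\norm{I_\nu P_\nu(\eta\star t)-\eta\star t}&=O(\hbar_\nu)\norm\eta\norm t,\\
\norm{P_\nu I_\nu(\eta^*T)-\eta^*T}&=O(\hbar_\nu)\norm\eta\norm T .
\end{aligned}
\end{equation}

For products, take $f_k=\eta_k\star t_k$ in composable blocks. Put
\[
t=(1\otimes t_1)t_2,\qquad T=(1\otimes t_1^\sharp)t_2^\sharp .
\]
By \eqref{eps}, \eqref{inverse} and \eqref{compose}, $T^\flat=t+O(\hbar_\nu)$. Hence $T=T^{\flat\sharp}+O(\hbar_\nu)=t^\sharp+O(\hbar_\nu)$. By \eqref{mult} and \eqref{IP}, the difference $P_\nu(f_1)P_\nu(f_2)-P_\nu(f_1f_2)$ is a bounded scalar times $(\eta_2\otimes\eta_1)^*(T-t^\sharp)$.

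Finally, $\norm{I_\nu P_\nu f}\le\norm{P_\nu f}\le\norm f$. By linearity and density we obtain the following.

\begin{thm}\label{rate}
For polynomial $f,f'\in\B_x$, the quantities
\[
\norm{P_\nu(f)P_\nu(f')-P_\nu(ff')},\qquad
\norm{I_\nu P_\nu(f)-f},\qquad \norm f-\norm{P_\nu(f)}
\]
are $O(1/\{m(\nu)\})$ as $\nu\to x$. For arbitrary $f,f'\in\B_x$, they tend to zero.
\end{thm}

\subsection{The continuous field}\label{field}
Let $\BB$ consist of the bounded families $(b_x)_{x\in\hat\I}$, with $b_x\in\B_x$, such that for each $x$ at infinity
\[
\norm{b_\nu-P_\nu(b_x)}\to0\qquad\text{as $\nu\to x$ in $\I$}.
\]
By Theorem \ref{rate}, $\BB$ is a C$^*$-algebra containing $C(\hat\I)$, and $\norm{b_\nu}\to\norm{b_x}$. Since $\I$ is dense, $x\mapsto\norm{b_x}$ is continuous on all of $\hat\I$. It remains to construct enough sections.

Choose $\kappa\in\I$ with $\kappa+\beta$ and $\kappa+\beta'$ dominant, and choose an intertwiner $T_\kappa:(\kappa+\beta')\to W\otimes(\kappa+\beta)$. When $\nu\ge\kappa$ in every coordinate, put
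\begin{equation}\label{shift}
T_\nu=(1\otimes J_{\kappa+\beta,\nu-\kappa}^*)\,(T_\kappa\otimes1)\,J_{\kappa+\beta',\nu-\kappa}.
\end{equation}
Otherwise put $T_\nu=0$. The condition $x\ge\kappa$ is open and closed in $\hat\I$, and $\norm{T_\nu}\le\norm{T_\kappa}$.

Let $x\ge\kappa$ be a point at infinity, and take $S=S(x)$. Each $J_{\mu,\lambda}$ restricts to the corresponding isometry $[\mu+\lambda]\to[\mu]\otimes[\lambda]$ for $H_q$. So $T_\nu^\flat$ is given by formula \eqref{shift} for $H_q$, applied to $T_\kappa^\flat$. For $\nu$ near $x$, changing $\nu$ only tensors this formula on the right with a character. Thus $T_\nu^\flat$ has a constant value $t_x$ near $x$. Put $t_x=0$ when $x\not\ge\kappa$. By \eqref{IP} and \eqref{both}, the family
\begin{equation}\label{section}
b_\nu=\eta^*T_\nu,\qquad b_x=\eta\star t_x
\end{equation}
belongs to $\BB$.

Given $x$, we may choose $\kappa$ as close to $x$ as we like. Then $t_x=T_\kappa^\flat$, and this is an arbitrary intertwiner because $\flat$ is bijective. The image of $\BB$ in $\B_x$ is therefore dense. Being a C$^*$-algebra, it is all of $\B_x$.

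By a partition of unity, the sections \eqref{section} generate a dense $C(\hat\I)$-submodule of $\BB$. The coactions on the fibers take each of them to a finite sum of such sections tensored with matrix coefficients. So $G_q$ acts on $\BB$.

\begin{thm}\label{continuous}
The algebras $\B_x$, $x\in\hat\I$, form a $G_q$-equivariant continuous field with section algebra $\BB$.
\end{thm}

\section{Quantization of Vector Bundles over $\M_q$}\label{bundles}
\subsection{The modules}
\begin{ntn}
Write $\beta=\beta_+-\beta_-$, where $\beta_\pm$ are dominant and have no nonzero coordinate in common.
\end{ntn}

Use the list of weights $(0,\beta)$. Let $\Alg$ be the $(0,0)$ block of $\BB$, and let $\VV^\beta$ be the $(0,\beta)$ block. We show that $\VV^\beta$ is projective.

The weight $\nu+\beta$ is dominant exactly when $\nu\ge\beta_-$. In \eqref{shift}, take $\kappa=\beta_-$ and any nonzero intertwiner $T_\kappa:(\beta_+)\to W\otimes(\beta_-)$. One exists for $W=(\beta_+)\otimes(\beta_-)^*$. The component of $T_\nu\Psi^{\nu+\beta}$ in $W\otimes\Psi^\nu$ is nonzero for $\nu=\kappa$ (Appendix \ref{conv}). By \eqref{shift}, its norm is the same for all $\nu\ge\kappa$. So the scalars $T_\nu^*T_\nu$ are bounded away from zero.

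Let $\tau_1,\dots,\tau_n\in\VV^\beta$ be the sections \eqref{section} given by an orthonormal basis of $W$. Then $\sum\tau_k^*\tau_k$ is invertible in the $(\beta,\beta)$ block. After rescaling, we may assume that it is the unit of that block. The matrix $Q=(\tau_k\tau_l^*)$ is then an invariant projection over $\Alg$. The map $v\mapsto(v\tau_l^*)_l$ is an isomorphism $\VV^\beta\cong\Alg^nQ$, with inverse $(a_l)\mapsto\sum a_l\tau_l$. The same formulas hold in each fiber, so they identify the push-forwards.

\begin{thm}\label{main1}
For every $G$ and $q\ge1$, the algebra $\Alg$ is an equivariant quantization over $\hat\I$, and $\VV^\beta$ is a finitely generated, projective, equivariant $\Alg$-module. Their fibers at a dominant weight $\nu$ are
\[
\End(\nu)\qquad\text{and}\qquad V^\beta_\nu=\Hom((\nu+\beta),(\nu)).
\]
Their fibers at a point $x$ at infinity are $\Gamma([x^0],[x^0])$ and $\Gamma([x^0+\beta],[x^0])$, formed with $S=S(x)$. When $x^0=0$, these are $C(\M_q)$ and $V^\beta$. In particular, every equivariant bundle over every flag manifold of $G_q$ has an equivariant quantization.
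\end{thm}

\subsection{The error}
Theorem \ref{rate} gives a rate for each fixed bundle. We now let the bundle vary. For the rest of this section, $\nu$ and $\nu'=\nu+\beta$ are dominant, and $\nu_i=0$ for $i\in S$. We identify $[\nu]$ with $\co$ and $[\nu']$ with $[\beta]$.

A \emph{presentation} consists of a representation $W$ of $G_q$ and two isometries
\[
T\in\Hom_G((\nu'),W\otimes(\nu)),\qquad t\in\Hom_H([\beta],W).
\]
These give invariant projections
\[
Q_\nu=TT^*\in\End W\otimes\End(\nu),\qquad
Q_\infty=u^{W*}tt^*u^W\in\End W\otimes C(\M_q),
\]
whose row spaces are $V^\beta_\nu$ and $V^\beta$. Since $Q_\nu$ is an intertwiner, its symbol is $u^{W*}(pQ_\nu p)u^W$. The \emph{error} of the presentation is therefore
\[
\Er:=\norm{(\id\otimes I)(Q_\nu)-Q_\infty}=\norm{pTT^*p-tt^*}.
\]

We will compare it with
\begin{equation}\label{hbar}
\hbar(\nu,\beta)=\max_{\alpha\in\Sigma}\hbar_\alpha,\qquad
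\hbar_\alpha=
\begin{cases}
\dfrac{\{\ip\beta\alpha\}}{\{\ip{\nu+\beta}\alpha\}}&\text{if }\ip\beta\alpha>0,\\[2ex]
\dfrac{\{-\ip\beta\alpha\}}{\{\ip{\nu+\rho}\alpha\}}&\text{if }\ip\beta\alpha<0,\\[2ex]
0&\text{if }\ip\beta\alpha=0.
\end{cases}
\end{equation}
Abbreviate this to $\hbar$, and note that $\hbar\le1$. In terms of the function $\theta(b,k)=\{b\}/\{b+k\}$ of Appendix \ref{theta}, the first two cases are $\theta(\ip\beta\alpha,\ip\nu\alpha)$ and $\theta(-\ip\beta\alpha,\ip{\nu'+\rho}\alpha)$.

The maximum in \eqref{hbar} can be located. If $\ip\beta\alpha<0$, decompose $\alpha$ into simple roots and apply \eqref{th3}. If $\ip\beta\alpha>0$, decompose $\alpha$ into roots from the sets $\Sigma_j$ of Appendix \ref{roots}, and apply \eqref{th3} again. On $\Sigma_j$ the number $\ip\nu\alpha$ is constant, and $\ip\beta\alpha$ is largest at a conjugate of $\alpha_j$ under the Weyl group of $H$. So if $\hbar\ne0$, the maximum is attained at a root $\alpha$ of one of two kinds, each with $j\notin S$:
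\begin{enumerate}
\item[(a)] $\alpha=s^{-1}\alpha_j$ with $s$ in the Weyl group of $H$, and $\ip\beta\alpha>0$;
\item[(b)] $\alpha=\alpha_j$, and $\ip\beta\alpha<0$.
\end{enumerate}

\subsection{The lower bound}
Take any presentation, and write $\epsilon_k=\epsilon_k(T)$. We have
\begin{equation}\label{split}
pTT^*p=T^\flat T^{\flat*}+pT(1-p_{\nu'})T^*p .
\end{equation}
The first term has norm $1-\epsilon_1^2$. Like $tt^*$, it is supported on the $[\beta]$-isotypic component of $W$. The second term has norm $\epsilon_2^2$ and is supported on the complement of that component. Hence
\begin{equation}\label{Elower}
\Er\ge\max(\epsilon_1^2,\epsilon_2^2).
\end{equation}

Fix $j$ as in (a) or (b). Put $d=d_j$, $n=\ip\nu{\alpha_j}$ and $b=|\ip\beta\alpha|$. Define $\sigma(r)=(1-q^{-2r})/(q^d-q^{-d})$. If the weight of a vector $z$ pairs with $\alpha_j$ to give $r$, then the relations in Appendix \ref{conv} imply
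\begin{equation}\label{sl2}
\norm{F_jz}^2=q^{-2r-2d}\norm{E_jz}^2+\sigma(r)\norm z^2 .
\end{equation}

In case (a), let $y\in[\nu']$ be a unit vector of weight $s\nu'=\nu+s\beta$. Then $E_jy=0$, so $\norm{F_jy}^2=\sigma(n+b)$. Also $F_jy$ is orthogonal to $[\nu']$. Write $pTy=w\otimes\Psi^\nu$. The vector $w$ has weight $s\beta$, and $\norm w^2=1-\epsilon_1^2$. Since $p_\nu F_j=0$, the coproduct gives
\[
pTF_jy=q^{-n}F_jw\otimes\Psi^\nu .
\]
By \eqref{sl2}, $\norm{F_jw}^2\ge\sigma(b)\norm w^2$. Therefore
\begin{equation}\label{casea}
\epsilon_2^2\ge\frac{q^{-2n}\sigma(b)}{\sigma(n+b)}\,(1-\epsilon_1^2)
=\frac{\{b\}}{\{n+b\}}\,(1-\epsilon_1^2)=\hbar\,(1-\epsilon_1^2).
\end{equation}

In case (b) we have $n\ge b>0$. Expand
\[
T\Psi^{\nu'}=w\otimes\Psi^\nu+w_1\otimes F_j\Psi^\nu+\cdots
\]
according to weights in the second factor. Again $\norm w^2=1-\epsilon_1^2$. The whole vector is annihilated by $E_j$. Taking the component in $W\otimes\Psi^\nu$, and using $E_jF_j\Psi^\nu=q^n\sigma(n)\Psi^\nu$, gives
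\[
E_jw+q^{n+2d-b}\sigma(n)\,w_1=0 .
\]
By \eqref{sl2} with $r=-b$, we have $\norm{E_jw}^2\ge q^{2d}\sigma(b)\norm w^2$. Since $\norm{F_j\Psi^\nu}^2=\sigma(n)$, it follows that
\[
\epsilon_1^2\ge\sigma(n)\norm{w_1}^2
\ge q^{-2d}\frac{\{b\}}{\{n\}}\norm w^2
\ge\frac{\{b\}}{\{n+d\}}\norm w^2=\hbar\,(1-\epsilon_1^2).
\]

In either case, $\max(\epsilon_1^2,\epsilon_2^2)\ge\hbar/(1+\hbar)$. With \eqref{Elower}, this gives $\Er\ge\frac12\hbar$.

\subsection{The upper bound}
Put $\nu''=\nu+\beta_+=\nu'+\beta_-$. Note that $\beta_-$ vanishes on $S$. Let
\[
J=J_{\beta_+,\nu}:(\nu'')\to(\beta_+)\otimes(\nu),\qquad
J':(\nu')\to(\beta_-)^*\otimes(\nu''),
\]
where $J'$ is the isometric intertwiner dual to the Cartan product. Let $\xi$ be a lowest weight vector of $(\beta_-)^*$; it spans a one-dimensional $H_q$-representation. The \emph{standard presentation} has
\[
W=(\beta_-)^*\otimes(\beta_+),\qquad T=(1\otimes J)J',
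\]
and $t$ has range $\xi\otimes[\beta_+]$. Its projection $Q_\infty$ does not depend on $\nu$.
\gap

Consider $J'$ first. A weight of $(\beta_-)^*\otimes[\nu'']$ that also occurs in $(\nu')$ must lie in $\nu'+L_S$. So $\epsilon_2(J')=0$, and $J'^*pJ'=\norm{J'^\flat}^2p_{\nu'}$. Applying $\Av$ gives $\norm{J'^\flat}^2=Z_{\nu'}/Z_{\nu''}$. By \eqref{Z},
\begin{equation}\label{Jprime}
\epsilon_1(J')^2=1-\prod_{\alpha\in\Sigma}
\Bigl(1-\theta\bigl(\ip{\beta_-}\alpha,\ip{\nu'+\rho}\alpha\bigr)\Bigr)
\le|\Sigma|\,\hbar .
\end{equation}
For the inequality, decompose each $\alpha$ into simple roots and use \eqref{th3}.
\gap

Next consider $J$, and write $\mu=\beta_+$. The map $J^\flat$ is unitary from $[\nu'']$ onto $[\mu]$, so $\epsilon_1(J)=0$. By $H_q$-equivariance, $\epsilon_2(J)$ is the supremum of $\norm{J^*(w\otimes\Psi^\nu)}$ over unit vectors $w\in(\mu)$ that are isotypic of some type $[\mu-\delta]$ with $\delta\ne0$.

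For such a vector, put $a=c(\mu)-c(\mu-\delta)$. The vector $J^*(w\otimes\Psi^\nu)$ has type $[\nu''-\delta]$, and $c(\nu'')-c(\nu''-\delta)=a+\ip\nu\delta$. Since $D\ge JD_{(\nu'')}J^*$, Lemma \ref{identity} gives
\begin{equation}\label{cartan}
\norm{J^*(w\otimes\Psi^\nu)}^2\le\frac{\{a\}}{\{a+\ip\nu\delta\}}=\theta(a,\ip\nu\delta).
\end{equation}

Let $h_0$ be the largest value of $\ip\rho\alpha$ on the roots of $G$. By Appendix \ref{roots},
\[
a\le\ip{\mu+\rho}\delta\le(1+h_0)\ip\mu\delta,
\]
and $\delta$ is a sum of roots from the sets $\Sigma_j$. So \eqref{th2} and \eqref{th3} yield
\[
\epsilon_2(J)^2\le(1+h_0)\max_{j\notin S}\,\max_{\alpha\in\Sigma_j}
\theta\bigl(\ip{\beta_+}\alpha,\ip\nu\alpha\bigr).
\]

For $\alpha\in\Sigma_j$, put $b=\max(\ip\beta\alpha,0)$ and $b'=\ip{\beta_-}{\alpha_j}$. Then $\ip{\beta_+}\alpha\le b+b'$, and $\theta(b,\ip\nu\alpha)\le\hbar$. If $b'>0$, then $b'\ge d_j$, so
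\[
\ip\nu\alpha=\ip{\nu'}{\alpha_j}+b'\ge\ip{\nu'+\rho}{\alpha_j}.
\]
Hence $\theta(b',\ip\nu\alpha)\le\hbar$ as well. By \eqref{th2},
\begin{equation}\label{Jbound}
\epsilon_2(J)^2\le2(1+h_0)\,\hbar .
\end{equation}
\gap

It remains to combine the two factors. Let $\epsilon=\max(\epsilon_1(J'),\epsilon_2(J))$. By weights, $J'^\flat$ has range $\xi\otimes[\nu'']$. After adjusting the phase of $t$, we thus have
\[
(1\otimes J^\flat)J'^\flat=\sqrt{1-\epsilon_1(J')^2}\;t .
\]
By \eqref{compose}, $\norm{T^\flat-t}\le2\epsilon^2$. Since $\epsilon_2(J')=0$, we also have $\epsilon_2(T)\le\epsilon_2(J)$. Now \eqref{split} gives
\[
\Er\le2\norm{T^\flat-t}+\epsilon_2(T)^2\le5\epsilon^2 .
\]
Together with \eqref{Jprime}, \eqref{Jbound} and the lower bound, this proves the following.

\begin{thm}\label{main2}
Let $q\ge1$. Let $\nu$ and $\nu+\beta$ be dominant, with $\nu_i=0$ for $i\in S$. Every presentation satisfies
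\[
\norm{(\id\otimes I)(Q_\nu)-Q_\infty}\ge\tfrac12\,\hbar(\nu,\beta).
\]
The standard presentation satisfies
\[
\norm{(\id\otimes I)(Q_\nu)-Q_\infty}\le C\,\hbar(\nu,\beta).
\]
One may take $C=5\max(n_+,2+2h_0)$, where $n_+$ is the number of positive roots. In particular, $C$ is independent of $q$, $S$, $\nu$ and $\beta$.
\end{thm}

\subsection{The range of bundles}
Let $q=1$, and let $\Lambda$ have its zero coordinates exactly in $S$. Suppose that $\Lambda$ is nonzero on every simple factor of $G$. Then $\Sigma$ spans the weight space, so
\[
\hbar(N\Lambda,\beta)\asymp\frac{|\beta|}{N+|\beta|},
\]
with constants depending only on $G$ and $\Lambda$. \emph{The error can be made to tend to zero if and only if $|\beta|=o(N)$.}

For $q>1$ we have $\theta(b,k)\le q^{-2k}$, and hence
\[
\hbar(\nu,\beta)\le q^{-2\min(m(\nu),\,m(\nu+\beta))}.
\]
\emph{The error is then exponentially small, uniformly over all bundles for which $\nu+\beta$ is far from the relevant walls.}

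\section{Further Remarks on Bundles}\label{further}
\subsection{The rate cannot be improved}
One might hope to improve Theorem \ref{rate} by using maps other than $P_\nu$. Line bundles prevent this.

Fix $q$, and let $\nu$ run through a sequence that vanishes on $S$ and has $m(\nu)\to\infty$. Let $\Phi_\nu$ be unital, equivariant, linear maps from the polynomial functions on $\M_q$ to $\End(\nu)$. Assume that they define the same continuous field, in the sense that $\norm{\Phi_\nu(f)-P_\nu(f)}\to0$ for each $f$.

For each $\nu$, choose $j\notin S$ with $\ip\nu{\alpha_j}=m(\nu)$, and put $\omega=\omega_j$. Take the standard presentation of $V^\omega$, so that $W=(\omega)$ and $Q_\nu=JJ^*$. By equivariance, $y=(\id\otimes\Phi_\nu)(Q_\infty)$ is an intertwiner of $(\omega)\otimes(\nu)$. It commutes with $Q_\nu$, because $(\nu+\omega)$ has multiplicity one.

The entries of $Q_\infty$ and $Q_\nu$ are $(\eta_k\star J^\flat)(\eta_l\star J^\flat)^*$ and $(\eta_k^*J)(\eta_l^*J)^*$. So $\norm{y-Q_\nu}\to0$, by \eqref{both} and Theorem \ref{rate}. Write
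\[
y^2-y=(y-Q_\nu)\bigl((2Q_\nu-1)+(y-Q_\nu)\bigr).
\]
As $2Q_\nu-1$ is unitary, we eventually have $\norm{y^2-y}\ge\frac12\norm{y-Q_\nu}$.

Let $\psi_\nu$ be the invariant state of Appendix \ref{haar}. Since $\Phi_\nu$ is unital and equivariant, $\psi_\nu\circ\Phi_\nu=h$. Consequently
\[
(\psi_\omega\otimes\psi_\nu)(y)=\frac1{Z_\omega},\qquad
(\psi_\omega\otimes\psi_\nu)(Q_\nu)
=\frac{\dim_q(\nu+\omega)}{\dim_q(\omega)\dim_q(\nu)}
=\frac{Z_{\nu+\omega}}{Z_\omega Z_\nu}.
\]
Every factor of $Z_{\nu+\omega}/Z_\nu$ in \eqref{Z} is at least $1$. Keeping only the factor for $\alpha_j$ gives
\[
\norm{y-Q_\nu}\ge\frac1{Z_\omega}\Bigl(\frac{Z_{\nu+\omega}}{Z_\nu}-1\Bigr)
\ge\frac{q^{-2d_j}\{d_j\}}{Z_\omega\{m(\nu)+d_j\}}.
\]
Each entry of $y^2-y$ is a finite sum of terms $\Phi_\nu(f)\Phi_\nu(f')-\Phi_\nu(ff')$, in which $f$ and $f'$ are entries of $Q_\infty$. There are finitely many choices of $j$, so we obtain the following.

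\begin{thm}\label{optimal}
There are a finite set $\mathcal F$ of polynomial functions and a constant $c_0>0$, depending only on $G$, $S$ and $q$, with this property. For any maps $\Phi_\nu$ as above, eventually
\[
\max_{f,f'\in\mathcal F}\norm{\Phi_\nu(f)\Phi_\nu(f')-\Phi_\nu(ff')}\ge\frac{c_0}{\{m(\nu)\}}.
\]
\end{thm}

\subsection{Metric convergence}
Let $q=1$. Rieffel \cite{rie2} compares $Q_\infty$ with $Q_\nu$ by means of the coherent state projection $\Omega(g)=g^{-1}p_\nu g$. His comparison needs two estimates: $\norm{Q_\infty\Omega-\Omega Q_\nu}$ must tend to zero, and the Lipschitz seminorms of the $Q_\nu$ must stay bounded.

Use the standard presentation, and put $e=tt^*$ and $\Theta=pQ_\nu p-e$. By invariance, the first quantity equals $\norm{pQ_\nu-e}$. Moreover,
\[
(pQ_\nu-e)(pQ_\nu-e)^*=(1-e)\Theta(1-e)-e\Theta e ,
\]
which has norm at most $\Er$.

For the second estimate, conjugating $Q_\nu$ by $g$ on $(\nu)$ is the same as conjugating it by $g^{-1}$ on $W$. So $g$ moves $Q_\nu$ by at most $2\norm{u^W(g)-1}$.

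\begin{cor}\label{metric}
On every coadjoint orbit, $\norm{Q_\infty\Omega-\Omega Q_\nu}^2\le C\hbar(\nu,\beta)$. For any Riemannian length function on $G$, the Lipschitz seminorm of $Q_\nu$ is bounded independently of $\nu$.
\end{cor}

The lengths of the bridges used in this comparison were treated for all coadjoint orbits in \cite{rie1}.

\subsection{Uniqueness and other bundles}
Equivariance is not needed for existence. A projection over a fiber $\A_x$ lifts to a self-adjoint matrix over $\Alg$. On an open and closed neighborhood of $x$, functional calculus turns this lift into a projection, which can be extended by zero.

Lifting a partial isometry in the same way shows that two quantizations of one module are isomorphic near $x$. These are the arguments of \cite{haw2}, and Theorem \ref{main1} makes them available for every $q$. In particular, any quantization of $V^\beta$ has the fibers $V^\beta_\nu$ once $m(\nu)$ is large.

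\section{The Case of the 2-sphere}\label{sphere}
Let $G=\mathrm{SU}(2)$ and $S=\emptyset$. Then $\M_q$ is the 2-sphere for $q=1$, and the standard Podle\'s sphere for $q>1$. Identify weights with integers, so that $(N)$ has dimension $N+1$. The line bundle $V^k$ is quantized by the matrices of size $(N+1)\times(N+k+1)$.

For $k>0$, the standard presentation has $T=J$ and $\Er=\epsilon_2(J)^2$. In \eqref{cartan}, the choice $\delta=r\alpha$ gives $a=r(k-r+1)\le rk$. So \eqref{th3} bounds $\Er$ above by $\theta(k,N)$, and \eqref{casea} gives the same bound from below. For $k<0$ we have $T=J'$, and the equality in \eqref{Jprime} applies. Thus
\[
\Er=\frac{\{k\}}{\{N+k\}}\quad(k>0),\qquad
\Er=\frac{\{|k|\}}{\{N+1\}}\quad(-N\le k<0).
\]
In both cases $\Er=\hbar(N,k)$ exactly.

For $q=1$ and $k=1$, the symbol of $Q_N$ has eigenvalues $1$ and $1/(N+1)$. It is therefore never a projection.

\section{Final remarks}\label{final}
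The definitions of Section \ref{defs}, the modules $V^\beta_\nu$, and the maps \eqref{shift} along a ray come from Hawkins \cite{haw1}. One step of that paper, as it stands in the arXiv version, needs correction. It asserts an exact recursion for the projections, and deduces that the symbol of $Q_N$ equals $Q_\infty$. By Theorem \ref{main2}, this is impossible unless $\hbar(\nu,\beta)=0$. The equality does hold in the limit, and the conclusion of \cite{haw1} is unaffected.
\gap

For $q=1$, the maps $I$ and $P$ are those of Berezin \cite{ber}, and the continuous field along a ray was also constructed by Landsman \cite{lan}. The rate $1/N$ for a fixed bundle along a ray belongs to the general theory of Toeplitz operators \cite{bms,m-m}. Nonequivariant bundles over K\"ahler manifolds were quantized in \cite{haw2}. What is added here for $q=1$ is the field over all dominant weights, the two-sided bound uniform in the bundle, and Corollary \ref{metric} beyond the sphere.
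\gap

For $q\neq1$, the convergence of the algebras in rank one is due to Vaes and Vergnioux \cite{v-v}. The closest earlier work is \cite{bgn}. Its authors proposed the Clebsch--Gordan asymptotics of Corollary \ref{cg}, showed that these imply convergence of the algebras along a ray, and suggested working over all dominant weights. Coherent states for $G_q$ appear in \cite{j-s}, and Berezin maps for quantum groups of Kac type in \cite{sain}.
\gap

Describing an intertwiner by its top component goes back to \cite{prv}, and underlies the fusion operators of \cite{e-v}. For $q=1$, the difference of Casimir operators in Section \ref{tensor} is that of Kostant \cite{kos}. Its use on tensor products is close in spirit to the linear equation of \cite{abrr}.
\gap

The best constant in Theorem \ref{main2} has not been determined, and no rate is claimed for nonequivariant bundles.
\gap

In summary, for every $G$ and every $q$, the bundle $V^\beta$ over $H_q\backslash G_q$ is quantized by
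\[
V^\beta_\nu=\Hom((\nu+\beta),(\nu))
\]
as $m(\nu)\to\infty$. The least error $\Er$ of a presentation satisfies
\[
\tfrac12\,\hbar(\nu,\beta)\le\Er\le C\,\hbar(\nu,\beta),
\]
with $C$ depending only on $G$.

\appendix
\section{Review of Representation Theory}
The facts about $G_q$ in this appendix are standard; see \cite{c-p,lus,n-t}. The conventions agree with \cite{bgn}.

\subsection{Conventions}\label{conv}
The inner product is normalized so that short roots have squared length $2$ in each simple factor. Weights then pair integrally with roots. Put $d_i=\frac12|\alpha_i|^2=\ip\rho{\alpha_i}$. The element $K_i$ acts on weight $\mu$ as $q^{\ip\mu{\alpha_i}}$, and
\begin{gather*}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q^{d_i}-q^{-d_i}},\qquad E_i^*=F_iK_i,\\
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad
F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,
\end{gather*}
where the second line is the coproduct. Correspondingly $u^{W\otimes X}=u^W_{13}u^X_{23}$. Characters, and hence tensor product and branching multiplicities, do not depend on $q$.

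A nonzero highest weight vector in $W\otimes(\nu)$ has a nonzero component in $W\otimes\Psi^\nu$. Indeed, take a nonzero component whose weight in the second factor is maximal. By the coproduct formula, it is annihilated by every $1\otimes E_i$. In particular, if $(\gamma)$ occurs in $W\otimes(\nu)$, then $\gamma-\nu$ is a weight of $W$. The same statements hold for $H_q$.

\subsection{The $R$-matrix}\label{Rmatrix}
For $q>1$, the $R$-matrix is $\Rm=\Rm_0\sum_\delta\Theta_\delta$. Here $\Rm_0$ acts on the pair of weights $(\mu,\mu')$ as $q^{\ip\mu{\mu'}}$. The sum is over nonnegative integer combinations $\delta$ of simple roots, and $\Theta_\delta$ lowers the first weight by $\delta$ and raises the second by $\delta$. We have $\Rm^*=\Rm_{21}$. On a copy of $(\gamma)$ in $(\mu)\otimes(\nu)$, the operator $\Rm_{21}\Rm$ is the scalar $q^{2c(\gamma)-2c(\mu)-2c(\nu)}$.

Keeping only the terms with $\delta\in L_S$ gives the $R$-matrix $\Rm_H$ of $H_q$. It satisfies the same formulas, with $\rho_H$ in place of $\rho$. We may nevertheless use $\rho$ for $H_q$ too, because $\rho-\rho_H$ is orthogonal to $L_S$.

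If $\delta\notin L_S$, then raising a weight of $[\nu]$ by $\delta$ does not give a weight of $(\nu)$. Hence $\Rm$ preserves $W\otimes[\nu]$ and equals $\Rm_H$ there.

\subsection{The Haar state}\label{haar}
Let $K$ act on weight $\mu$ as $q^{2\ip\rho\mu}$, and put $\dim_q(\nu)=\Tr K=\Tr K^{-1}$ on $(\nu)$. The orthogonality relations say that, for $b\in\End(\nu)$ and $u=u^{(\nu)}$,
\begin{align*}
(\id\otimes h)\bigl(u^*(b\otimes1)u\bigr)&=\frac{\Tr(Kb)}{\dim_q(\nu)},\\
(\id\otimes h)\bigl(u(b\otimes1)u^*\bigr)&=\frac{\Tr(K^{-1}b)}{\dim_q(\nu)}=:\psi_\nu(b).
\end{align*}
Weyl's character formula gives
\[
\dim_q(\nu)=q^{2\ip\rho\nu}\prod_{\alpha>0}
\frac{1-q^{-2\ip{\nu+\rho}\alpha}}{1-q^{-2\ip\rho\alpha}}.
\]
The trace $\Tr(Kp_\nu)$ is the same expression with the product restricted to $\alpha\in L_S$. The quotient of the two is \eqref{Z}.

\subsection{Roots}\label{roots}
By independence of $q$, the following facts need only be checked for $q=1$.

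For $j\notin S$, let $\Sigma_j$ be the set of roots in $\alpha_j+L_S$. Their root vectors span an irreducible $H$-representation with lowest weight $\alpha_j$. So $\Sigma_j$ lies in the convex hull of the orbit of $\alpha_j$ under the Weyl group of $H$. These representations generate the nilradical $\mathfrak u$ spanned by the root vectors of $\Sigma$. So every root in $\Sigma$ is a sum of roots from the sets $\Sigma_j$.

As an $H$-representation, $(\mu)$ is a quotient of $U(\mathfrak u^-)\otimes[\mu]$. Therefore, if $[\mu-\delta]$ occurs in $(\mu)$, then $\delta$ is a sum of roots in $\Sigma$.

Finally, $(\mu)$ is generated from $\Psi^\mu$ by the negative root vectors not orthogonal to $\mu$. So if $\mu-\delta$ is a weight of $(\mu)$, then $\delta$ is a sum of positive roots $\alpha$ with $\ip\mu\alpha\ge1$. It follows that $\ip\rho\delta\le h_0\ip\mu\delta$.

\section{An Elementary Function}\label{theta}
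For $b,k\ge0$, put $\theta(b,k)=\{b\}/\{b+k\}$, with $\theta(0,k)=0$. For $b,k>0$,
\[
\theta=q^{-2k}\,\frac{1-q^{-2b}}{1-q^{-2b-2k}},\qquad
\frac{\theta}{1-\theta}=\frac{1-q^{-2b}}{q^{2k}-1}.
\]
In the last fraction, the numerator is increasing and subadditive in $b$. The denominator is increasing and superadditive in $k$. So $\theta$ increases with $b$ and decreases with $k$, and
\begin{align}
\theta(b+b',k)&\le\theta(b,k)+\theta(b',k),\label{th2}\\
\theta(b+b',k+k')&\le\max\bigl(\theta(b,k),\theta(b',k')\bigr).\label{th3}
\end{align}
The cases in which an argument is zero are immediate.

\section*{Notation}
\noindent
\begin{tabular}{rl}
$(\nu)$, $[\nu]$ & Irreducible representations of $G_q$ and $H_q$. Sec.~\ref{spaces}.\\
$\{s\}$, $c(\nu)$ & $q$-number and Casimir eigenvalue. Sec.~\ref{spaces}.\\
$m(\nu)$ & Distance from the walls not in $S$. Sec.~\ref{spaces}.\\
$\Sigma$ & Positive roots of $G$ that are not roots of $H$. Sec.~\ref{spaces}.\\
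$p_\nu$, $p$ & Projection onto $[\nu]\subset(\nu)$, and $1\otimes p_\nu$. Secs.~\ref{spaces}, \ref{tensor}.\\
$D$, $\Pi$ & Casimir difference and projection onto its kernel. Sec.~\ref{tensor}.\\
$\flat$, $\sharp$ & Compression of intertwiners and its adjoint. Sec.~\ref{tensor}.\\
$\epsilon_1$, $\epsilon_2$ & Off-diagonal norms of an intertwiner. Sec.~\ref{tensor}.\\
$I$, $P$ & Symbol and Toeplitz maps. Sec.~\ref{algebras}.\\
$\Alg$, $\VV^\beta$ & Quantized algebra and bundle. Sec.~\ref{bundles}.\\
$\Er$, $\hbar(\nu,\beta)$ & Error of a presentation and its least order. Sec.~\ref{bundles}.
\end{tabular}

\end{document}
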